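# A short proof of Dotto's theorems on restriction to parahoric subgroups of $\mathrm{GL}_2(\mathbf Q_p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Dotto's theorems on the restriction of Banach and $p$-torsion representations of $\mathrm{GL}_2(\mathbf Q_p)$ to parahoric subgroups, under the original hypotheses. The main tools are a count of kernels for maps between $k[[X]]$-modules and the trace from the Iwahori subgroup to $\mathrm{GL}_2(\mathbf Z_p)$. No extension group or cocycle is computed. The argument also shows that the Iwahori subgroup can replace $\mathrm{GL}_2(\mathbf Z_p)$ in the statements about morphisms in the principal series case.

## 1. Introduction.

Throughout, $p\ge 5$ is prime and $E$ is a finite extension of $\mathbf Q_p$, with integers $\mathcal O$, uniformizer $\varpi$ and residue field $k$. Put $G=\mathrm{GL}_2(\mathbf Q_p)$ and $K=\mathrm{GL}_2(\mathbf Z_p)$. Let $Z$ be the centre of $G$, $I$ the upper-triangular Iwahori subgroup, and $N$ its normalizer. Let $\eta(g)=(-1)^{\operatorname{val}_p\det g}$ and $G^+=\ker\eta$.

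Our first aim is to reprove the following result of Dotto, which settled a question of Dospinescu. Irreducibility is meant topologically, and "very generic" is recalled in Section 2.1.

**Theorem 1.1** ([Dot]). *Suppose that $\Pi$ is a very generic, absolutely irreducible, admissible unitary $E$-Banach space representation of $G$ with central character $\zeta$. Then precisely one of the following is true.*

1. *$\Pi$ is irreducible under $KZ$.*
2. *The reduction of $\Pi$ is irreducible and supersingular, $\Pi\cong\Pi\otimes\eta$, and $\Pi\cong\operatorname{Ind}_{G^+}^G\Pi_0$ for a representation $\Pi_0$ of $G^+$ that is irreducible under $KZ$.*
3. *$\Pi$ contains a nonzero finite-dimensional $KZ$-stable subspace.*

**Corollary 1.2** ([Dot]). *For such a $\Pi$, either $\Pi|_K$ has finite length or some twist of $\Pi$ has nonzero locally algebraic vectors.*

Dotto's second theorem says that $\Pi$ is determined, up to twisting by $\eta$, by its restriction to a parahoric subgroup. We obtain it in the following uniform form.

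**Theorem 1.3.** *Let $\Pi_1,\Pi_2$ be non-ordinary representations as in Theorem 1.1, with the same central character. Then every continuous $I$-linear map $\Pi_1\to\Pi_2$ is $G^+$-linear. Moreover:*

1. *$\Pi_1|_{IZ}\cong\Pi_2|_{IZ}$ if and only if $\Pi_1|_{KZ}\cong\Pi_2|_{KZ}$, if and only if $\Pi_1$ is isomorphic to $\Pi_2$ or $\Pi_2\otimes\eta$.*
2. *$\Pi_1|_N\cong\Pi_2|_N$ if and only if $\Pi_1\cong\Pi_2$.*
3. *If exactly one of the $\Pi_i$ has irreducible reduction, then $\operatorname{Hom}_I(\Pi_1,\Pi_2)=0$.*

We also recover the analogue for torsion representations [Dot, §2.5], including its assertions on $\operatorname{Ext}^1$. This is Theorem 2.5.1.

The only earlier proofs we know are those of [Dot]. Like them, ours rely on the classification of Barthel–Livné and Breuil, and on Paškūnas's list of the possible reductions of $\Pi$ [Pas13]. The simplification comes from three points.

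First, the uniserial $I$-modules inside irreducible mod $p$ representations are distinguished by a single equality between the dimensions of two kernels (Proposition 2.2.3). This replaces the eigenspace calculations and the argument with $p$-adic digits in [Dot, §§2.2–2.3].

Second, since $[K:I]$ is prime to $p$, the property "$I$-linear implies $G^+$-linear" amounts to the vanishing of two left exact functors. It therefore passes formally to extensions and to Banach spaces. This makes unnecessary the $\operatorname{Ext}^1$ arguments, the Breuil–Morra presentations and the cocycle estimates of [Dot, §§2.3–2.4].

Third, when the reduction is reducible we compare a $K$-stable subspace directly with its translate under $N$, instead of following it through a chain of lattices as in [Dot, §3.2]. As a result, Theorem 1.1 uses neither Sections 2.4–2.5 nor the appendix.

Several ingredients are borrowed.

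- The modules $M(v)$, Lemma 2.2.2 and the description of supersingular representations come from [Pas10, §4].
- Regarding such modules as $k[[X]]$-modules with a Frobenius goes back to Colmez and Emerton [Col, Em08]. Our kernel count is a torsion form of the usual valuation argument for rank one $(\varphi,\Gamma)$-modules; compare [Ber].
- The statements of Propositions 2.2.3 and 2.3.1 are essentially in [Dot]. So are the use of the Weyl element in Proposition 2.3.1(i), credited there to a referee, the decomposition in Section 3.3, and the use of Ribet's lemma for Theorem 1.3.
- Banach representations are studied modulo finite-dimensional ones in [Pas22, DPS].
- The level-lowering step in Lemma 2.4.1 is standard in the theory of ordinary parts [Em10].

The results quoted without proof are stated in Section 2.1 and at the start of Section 3. None of them comes from [Dot].

### 1.1. Notation and conventions.

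Put
$$u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad t=\begin{pmatrix}p&0\\0&1\end{pmatrix},\qquad s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \nu=st=\begin{pmatrix}0&1\\p&0\end{pmatrix}.$$
Then $\nu^2$ is central and $N=\langle I,\nu\rangle$. With $K'=\nu K\nu^{-1}$, we have $G^+=\langle K,K',Z\rangle$ and $G=\langle K,\nu\rangle$.

Let $B$ be the upper-triangular Borel subgroup and $T_0$ the diagonal subgroup of $K$. Put $U_0=u(\mathbf Z_p)$, $B_0=T_0U_0$ and $\overline U_1=\nu U_0\nu^{-1}$. We have
$$I=U_0T_0\overline U_1,\qquad K=I\sqcup\bigsqcup_{i=0}^{p-1}u(i)sI.$$
A smooth character $\chi:T_0\to k^\times$ is also viewed as a character of $I$, and $\chi^s$ is its conjugate by $s$. We write $\alpha(\operatorname{diag}(a,d))=a/d \bmod p$.

Let $R=k[[U_0]]=k[[X]]$, where $X=u(1)-1$. On any smooth $k[G]$-module we have $tX=X^pt$, and we define
$$U_p=\sum_{i=0}^{p-1}u(i)t=X^{p-1}t.$$

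Representations of $G$ and $G^+$ have central character $\zeta$ unless otherwise stated. Thus $I$-linear maps are $IZ$-linear, and $K$-stable subspaces are $KZ$-stable. Maps between Banach spaces are continuous. Lattices are open and bounded, and $\overline\Theta=\Theta/\varpi\Theta$.

## 2. Mod $p$ representations.

### 2.1. Preliminaries.

**Serre weights.** A weight $\sigma=\operatorname{Sym}^rk^2\otimes\det^a$ is *generic* if $1\le r\le p-2$. All weights below are generic. The space $\sigma^{U_0}$ is a line $kv_\sigma$, on which $I$ acts by a character $\chi_\sigma$ that determines $\sigma$. We have
$$X^rs\,v_\sigma\in k^\times v_\sigma. \tag{1}$$
The weight $\sigma'=\operatorname{Sym}^{p-1-r}k^2\otimes\det^{a+r}$ has character $\chi_\sigma^s$.

The representation $\operatorname{Ind}_I^K\chi_\sigma^s$ has a subrepresentation $\sigma$ with quotient $\sigma'$. If $\phi\neq0$ is supported on $I$, then $\sigma^{U_0}$ is spanned by $X^{p-1}s\phi$ [BP, §2]. Since $U_p=X^{p-1}s\nu$, Frobenius reciprocity gives the following.

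> $(\ast)$ Let $y\ne0$ be an $(I,\chi_\sigma)$-eigenvector in a smooth $k[G]$-module. If $U_py\ne0$, then $U_py$ generates a copy of $\sigma$ under $K$. If $U_py=0$, then $\nu y$ generates a copy of $\sigma'$ under $K$.

**Representations of $G$.** We recall the following from [BL, Bre]; see also [Pas10, §4]. One has $\operatorname{End}_G(\text{c-Ind}_{KZ}^G\sigma)=k[T]$, where $Tv_\sigma=U_pv_\sigma$. For $\lambda\in k$, the representation
$$\pi(\sigma,\lambda)=\text{c-Ind}_{KZ}^G\sigma/(T-\lambda)$$
is absolutely irreducible, and $\pi(\sigma,\lambda)\otimes\eta\cong\pi(\sigma,-\lambda)$.

If $\lambda\ne0$, it is a *principal series of weight $\sigma$*. It has $K$-socle $\sigma$ and is isomorphic to $\operatorname{Ind}_B^G\delta$, where $\delta|_{T_0}=\chi_\sigma^s$ and $\delta(\operatorname{diag}(1,p))=\lambda$. If $\lambda=0$, it is *supersingular*. The only isomorphisms between distinct members of this list are $\pi(\sigma',0)\cong\pi(\sigma,0)$, given by $v_{\sigma'}\mapsto\nu v_\sigma$.

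**Genericity conditions.** A smooth representation of finite length is *generic* if each Jordan–Hölder factor is some $\pi(\sigma,\lambda)$ with $\sigma$ generic. It is *very generic* if moreover $r\neq p-2$ whenever $\lambda\ne0$. A Banach representation is very generic if the reductions of its $G$-stable lattices are.

In [Dot] the factors are required to be absolutely irreducible and of this form over $\overline k$. That is the same condition: for such a factor $\pi$, the space $\operatorname{Hom}_K(\sigma,\pi)$ is a line, so the eigenvalue of $T$ lies in $k$.

**The trace.** Let $V,W$ be representations of $G^+$, both smooth over $\mathcal O$ or both Banach. Call the pair $(V,W)$ *rigid* if $\operatorname{Hom}_I(V,W)=\operatorname{Hom}_{G^+}(V,W)$. For $J\in\{K,K'\}$, let $D_J(V,W)$ be the kernel of
$$\operatorname{tr}_J:\operatorname{Hom}_I(V,W)\to\operatorname{Hom}_J(V,W),\qquad f\mapsto\sum_{g\in J/I}gfg^{-1}.$$
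On $J$-linear maps the trace is multiplication by the unit $p+1$, so $\operatorname{Hom}_I=\operatorname{Hom}_J\oplus D_J$. Hence $(V,W)$ is rigid exactly when $D_K(V,W)=D_{K'}(V,W)=0$. For representations of $G$, conjugation by $\nu$ exchanges these two spaces, so it suffices to check the first.

**Lemma 2.1.1.**

(i) *Suppose that smooth representations $V,W$ have finite $G^+$-stable filtrations with graded pieces $V_i,W_j$. If all pairs $(V_i,W_j)$ are rigid, so is $(V,W)$.*

(ii) *Let $\Theta_i$ be $G$-stable lattices in Banach representations $\Pi_i$. If $(\overline\Theta_1,\overline\Theta_2)$ is rigid, so is $(\Pi_1,\Pi_2)$.*

*Proof.* The functor $D_J$ is a direct summand of $\operatorname{Hom}_I$, so it is left exact in each variable. This gives (i). A nonzero element of $D_J(\Pi_1,\Pi_2)$ can be scaled to map $\Theta_1$ into $\Theta_2$ but not into $\varpi\Theta_2$. It then reduces to a nonzero element of $D_J(\overline\Theta_1,\overline\Theta_2)$. This gives (ii). ∎

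For representations of $G$, conjugation by $\nu$ is an involution of $\operatorname{Hom}_{G^+}$. Its eigenspaces give
$$\operatorname{Hom}_{G^+}(V,W)=\operatorname{Hom}_G(V,W)\oplus\operatorname{Hom}_G(V,W\otimes\eta). \tag{2}$$

### 2.2. Uniserial representations of the Iwahori subgroup.

Call a smooth $k[B_0]$-module $L$ *cofree* if it is isomorphic to $k((X))/R$ as an $R$-module. Its proper $R$-submodules are then the kernels $L[X^n]$. These have dimension $n$, are $B_0$-stable, and have cofree quotient. If $T_0$ acts on $L[X]$ by $\chi$, it acts on $L[X^{n+1}]/L[X^n]$ by $\chi\alpha^{-n}$, because $hXh^{-1}\equiv\alpha(h)X \bmod X^2$.

For cofree $L_1,L_2$, the $R$-module $\operatorname{Hom}_R(L_1,L_2)$ is free of rank one. Its nonzero elements are surjective with finite kernel.

**Lemma 2.2.1.** *If $L_1,L_2$ are cofree, then $\dim_k\operatorname{Hom}_{B_0}(L_1,L_2)\le1$.*

*Proof.* Let $f,g$ be nonzero $B_0$-linear maps. After exchanging them if necessary, $f=cg$ for a unique $c\in R$. Conjugating by $\operatorname{diag}(a,1)$ shows that $c$ is fixed by $X\mapsto(1+X)^a-1$ for every $a\in\mathbf Z_p^\times$. If $c\notin k$, these are infinitely many automorphisms of the finite field extension $k((X))/k((c-c(0)))$, which is impossible. ∎

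Put $q=p^2$. Let $v\ne0$ be an $(I,\chi)$-eigenvector in a smooth $k[G]$-module, and suppose that
$$X^et^2v\in k^\times v\qquad\text{for some integer }1\le e\le q-1. \tag{3}$$
We then call $M(v)=\sum_{n\ge0}R\,t^{2n}v$ a *branch of type $(\chi,e)$*.

**Lemma 2.2.2.** *A branch is cofree and $I$-stable, and its space of $\overline U_1$-invariants is infinite-dimensional.*

*Proof.* Applying $t^{2n}$ to (3) gives $X^{eq^n}t^{2n+2}v\in k^\times t^{2n}v$. So the cyclic modules $Rt^{2n}v$ form a strictly increasing chain, and their union is isomorphic to $k((X))/R$. The vectors $t^{2n}v$ are linearly independent. They are $T_0$-eigenvectors, and they are fixed by $\overline U_1$ because $t^{-1}\overline U_1t\subset\overline U_1$. Since $I=U_0T_0\overline U_1$, the $I$-span of $t^{2n}v$ is $Rt^{2n}v$. ∎

**Proposition 2.2.3.** *For $i=1,2$, let $M_i=M(v_i)$ be a branch of type $(\chi_i,e_i)$. Let $F\subset M_2$ be a finite-dimensional $I$-submodule.*

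(i) *$\operatorname{Hom}_I(M_1,\nu M_2/\nu F)=0$ and $\operatorname{Hom}_I(\nu M_1,M_2/F)=0$.*

(ii) *If $\operatorname{Hom}_I(M_1,M_2/F)\ne0$, then $(\chi_1,e_1)=(\chi_2,e_2)$.*

*Proof.* (i) The $\overline U_1$-invariants of $\nu M_2/\nu F$ form a line, whereas those of $M_1$ are infinite-dimensional. So any $I$-linear map $M_1\to\nu M_2/\nu F$ has infinite kernel, and is zero. Conjugation by $\nu$ gives the second equality.

(ii) For a smooth $k[B_0]$-module $L$, let $\Phi(L)=R\otimes_{\varphi,R}L$. Here $\varphi$ is the $k$-algebra map $X\mapsto X^q$, and $T_0$ acts diagonally. The functor $\Phi$ is exact, multiplies dimensions by $q$, and preserves cofree modules.

Consider the $B_0$-linear maps
$$\mu_i:\Phi(M_i)\to M_i,\qquad c\otimes x\mapsto c\,t^2x.$$
By (3), the restriction of $\mu_i$ to $\Phi(kv_i)=R/X^qR$ is nonzero, with kernel $X^{e_i+1}R/X^qR$. The submodules of $\Phi(M_i)$ are totally ordered, so this is the whole kernel. Thus $\mu_i$ is surjective and $\dim\ker\mu_i=q-1-e_i$.

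Let $f:M_1\to M_2/F$ be nonzero, and put $F'=F+\mu_2(\Phi(F))$. There are two $B_0$-linear surjections
$$\Phi(M_1)\xrightarrow{\mu_1}M_1\xrightarrow{f}M_2/F\to M_2/F',$$
$$\Phi(M_1)\xrightarrow{\Phi(f)}\Phi(M_2)/\Phi(F)\xrightarrow{\mu_2}M_2/F'.$$
By Lemma 2.2.1 they are proportional, so they have the same kernel. Write $m=\dim\ker f$, $n=\dim F$ and $n'=\dim F'$. Then
$$(q-1-e_1)+m+(n'-n)=qm+(q-1-e_2)+(n'-qn),$$
that is,
$$e_2-e_1=(q-1)(m-n).$$
Since $|e_2-e_1|<q-1$, we get $e_1=e_2$ and $m=n$. So $f$ induces an isomorphism $M_1/M_1[X^n]\cong M_2/M_2[X^n]$. Comparing $U_0$-invariants gives $\chi_1\alpha^{-n}=\chi_2\alpha^{-n}$. ∎

Let $\mathcal Q$ be the Serre quotient of the category of smooth torsion $\mathcal O[I]$-modules by the finite modules. Write $\operatorname{JH}(V)$ for the set of isomorphism classes of simple subquotients of $V$ in $\mathcal Q$.

A branch $M$ and its translate $\nu M$ are simple in $\mathcal Q$. They have no proper submodule of finite index, so a morphism in $\mathcal Q$ from either of them to $W$ is represented by an $I$-linear map to some $W/F$ with $F$ finite. Proposition 2.2.3 therefore shows that $M_1\not\cong\nu M_2$ in $\mathcal Q$. It also shows that $M_1\not\cong M_2$ and $\nu M_1\not\cong\nu M_2$ in $\mathcal Q$ when the types differ.

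### 2.3. Restriction of irreducible representations to parahoric subgroups.

**Principal series.** Let $\pi=\pi(\sigma,\lambda)=\operatorname{Ind}_B^G\delta$. Right multiplication by $\nu$ exchanges the two parts of $G=BsU_0\sqcup BI$. So $\pi=M\oplus\nu M$, where $M$ consists of the functions supported on $BsU_0$.

Evaluation at $su(x)$ identifies $M$ with the locally constant functions on $\mathbf Z_p$. The constant function $1$ gives an $(I,\chi_\sigma)$-eigenvector $v$, and $t^nv=\lambda^n\mathbf 1_{p^n\mathbf Z_p}$. Hence $U_pv=\lambda v$. Since $U_p^2=X^{q-1}t^2$, we see that $M=M(v)$ is a branch of type $(\chi_\sigma,q-1)$. Also $M=R\,tM$.

Restriction of functions identifies $\pi|_K$ with $\operatorname{Ind}_{B_0}^K\chi_\sigma^s$. In this model $M$, $\nu M$ and $v$ do not depend on $\lambda$. Let $P$ be the projector onto $M$ along $\nu M$. Then $1-P$ is multiplication by the characteristic function of $I$. The right cosets of $I$ partition $K$, so $\operatorname{tr}_K(1-P)=1$. Therefore
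$$\operatorname{tr}_K(1)=1,\qquad \operatorname{tr}_K(P)=0. \tag{4}$$

**Supersingular representations.** Let $\pi=\pi(\sigma,0)$, $v=v_\sigma$ and $v'=\nu v$. By $(\ast)$, the vector $v'$ generates $\sigma'$. We have $tv=sv'$ and $tv'=\zeta(p)sv$, so (1) gives
$$X^{p-1-r}tv\in k^\times v',\qquad X^rtv'\in k^\times v.$$
It follows that $M=M(v)$ and $M'=M(v')$ are branches, of types
$$\big(\chi_\sigma,\ (p-1)(p-r)\big)\quad\text{and}\quad\big(\chi_\sigma^s,\ (p-1)(r+1)\big).$$
Both exponents are less than $q-1$. The same relations give $M=R\,tM'$ and $M'=R\,tM$.

Put $\pi_\sigma=M+\nu M'$, and note that $v\in M\cap\nu M'$. The coset decomposition of $K$ shows that the $K$-span of $\nu M'$ is
$$\nu M'+\sum_{i=0}^{p-1}u(i)\,tM'=M+\nu M'. \tag{5}$$
So $\pi_\sigma$ is $K$-stable. By symmetry, so is $\nu\pi_\sigma=M'+\nu M\cong\pi_{\sigma'}$. Hence $\pi_\sigma$ is $G^+$-stable, and it is the $G^+$-span of $v$. The operator $T$ exchanges the functions in $\text{c-Ind}_{KZ}^G\sigma$ supported on $G^+$ with those supported on its complement. Therefore
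$$\pi|_{G^+}=\pi_\sigma\oplus\nu\pi_\sigma\cong\pi_\sigma\oplus\pi_{\sigma'}.$$

We can now treat the two kinds of representation together.

**Proposition 2.3.1.** *For $i=1,2$, let $\tau_i$ be either a principal series of weight $\sigma_i$ or the representation $\pi_{\sigma_i}$.*

(i) *Every proper $K$-stable subspace of $\tau_i$ is finite-dimensional.*

(ii) *If $\tau_1,\tau_2$ are of different kinds, or if $\sigma_1\ne\sigma_2$, then $\operatorname{JH}(\tau_1)\cap\operatorname{JH}(\tau_2)=\varnothing$ and $\operatorname{Hom}_I(\tau_1,\tau_2)=0$.*

(iii) *$\operatorname{End}_I(\pi_\sigma)=k$. Consequently, any two generic supersingular representations form a rigid pair.*

(iv) *If $\tau_1,\tau_2$ are principal series of the same weight, identified over $K$ as above, then $D_K(\tau_1,\tau_2)=kP$.*

*Proof.* Write $\tau_i=M_i+\nu M_i'$, taking $M_i'=M_i$ for a principal series. In both cases $M_i=R\,tM_i'$, and (5) holds. In $\mathcal Q$, the object $\tau_i$ is the direct sum of the non-isomorphic simple objects $M_i$ and $\nu M_i'$.

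(i) An infinite-dimensional $K$-stable subspace $Y$ contains one of these summands in $\mathcal Q$. It then contains that summand as a subspace, since the summand has no proper submodule of finite index. If $Y\supset M_i$, then $Y\supset stM_i'=\nu M_i'$. So $Y\supset\nu M_i'$ in either case, and $Y=\tau_i$ by (5).

For the other parts, let $f:\tau_1\to\tau_2$ be $I$-linear. The module $\tau_2/M_2$ is a quotient of $\nu M_2'$, and $\tau_2/\nu M_2'$ is a quotient of $M_2$. So Proposition 2.2.3(i) gives
$$f(M_1)\subset M_2,\qquad f(\nu M_1')\subset\nu M_2'.$$

(ii) The branches $M_1,M_2$ have different types, and so do $M_1',M_2'$. Both claims now follow from Proposition 2.2.3.

(iii) By Lemma 2.2.1, $f$ acts by a scalar on each of $M$ and $\nu M'$. The two scalars agree because $v$ lies in both. The consequence follows from this and (ii).

(iv) In the same way, $\operatorname{Hom}_I(\tau_1,\tau_2)=k\cdot1\oplus kP$. Now apply (4). ∎

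### 2.4. Restriction of atomes automorphes to the Iwahori subgroup.

By an *atome of weights $(\sigma_1,\sigma_2)$* we mean a nonsplit extension of smooth $k[G]$-modules
$$0\to\pi_1\to A\to\pi_2\to0,$$
where $\pi_i=\pi(\sigma_i,\lambda_i)$ are generic principal series and $\sigma_1\ne\sigma_2$. This includes all the representations $\mathcal A_{r,s,\lambda}$ of [Dot]. We write $\chi_i,v_i,M_i$ for the objects attached to $\pi_i$ in Section 2.3.

**Lemma 2.4.1.** *The vector $v_2$ does not lift to a $B_0$-eigenvector of $A$.*

*Proof.* Suppose that $w$ is such a lift. By smoothness, $t^nw$ is fixed by $\overline U_1$ for large $n$. It is then a $\chi_2$-eigenvector for the subgroup $u(p^n\mathbf Z_p)T_0\overline U_1$ of $I$. The left cosets of this subgroup are represented by the $u(i)$ with $0\le i<p^n$. Hence
$$y=\sum_{i=0}^{p^n-1}u(i)t^nw=U_p^nw$$
is an $(I,\chi_2)$-eigenvector. The vector $U_py$ lifts $\lambda_2^{n+1}v_2\ne0$, so by $(\ast)$ it generates a copy of $\sigma_2$.

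The $T$-equivariant map $\operatorname{Hom}_K(\sigma_2,A)\to\operatorname{Hom}_K(\sigma_2,\pi_2)$ is therefore nonzero. It is injective, because the $K$-socle of $\pi_1$ is $\sigma_1\neq\sigma_2$. So $T$ acts on its source by $\lambda_2$. Frobenius reciprocity now gives a $G$-linear map $\pi_2\to A$ whose composite with $A\to\pi_2$ is nonzero. This splits $A$, a contradiction. ∎

**Theorem 2.4.2.** *Any two atomes $A,\widetilde A$ of the same weights $(\sigma_1,\sigma_2)$ form a rigid pair.*

*Proof.* Let $f\in D_K(A,\widetilde A)$. We must show that $f=0$. By Proposition 2.3.1(ii), $f$ sends $\pi_1$ into $\widetilde\pi_1$. The induced maps $\pi_i\to\widetilde\pi_i$ have trace zero, so by Proposition 2.3.1(iv) they equal $a_iP$ for some $a_i\in k$.

In particular $f$ factors through $A/\nu M_1$, which is an extension of $\pi_2$ by $M_1$. Since $X$ is surjective on $M_1$, the snake lemma gives an exact sequence
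$$0\to kv_1\to(A/\nu M_1)^{U_0}\to\pi_2^{U_0}\to0.$$
The group $T_0$ is abelian and $\chi_1\ne\chi_2$, so $v_2$ lifts to a $B_0$-eigenvector $w\in A/\nu M_1$. Then $f(w)$ lifts $a_2\widetilde v_2$, and Lemma 2.4.1 for $\widetilde A$ forces $a_2=0$. Thus $f$ takes values in $\widetilde\pi_1$.

Suppose that $a_1\ne0$. Then the $I$-linear map $f+\nu f\nu^{-1}:A\to\widetilde\pi_1$ restricts to an isomorphism on $\pi_1=M_1\oplus\nu M_1$. Its kernel is an $I$-stable complement to $\pi_1$, contradicting Lemma 2.4.1 for $A$.

So $a_1=0$, and $f$ factors through a map $\pi_2\to\widetilde\pi_1$. This map vanishes by Proposition 2.3.1(ii). ∎

### 2.5. Summary.

In the next statement, extension groups are taken among all smooth representations on torsion $\mathcal O$-modules.

**Theorem 2.5.1.** *Let $V,W$ be smooth $\mathcal O[G]$-modules of finite length with central character $\zeta$.*

1. *Suppose that all their Jordan–Hölder factors are generic and supersingular. Then $\operatorname{Hom}_{G^+}(V,W)=\operatorname{Hom}_{IZ}(V,W)$ and $\operatorname{Hom}_G(V,W)=\operatorname{Hom}_N(V,W)$. Restriction of $\operatorname{Ext}^1(V,W)$ from $G^+$ to $IZ$, and from $G$ to $N$, is injective.*
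2. *Suppose that both are successive extensions of a single atome $A$. Then $\operatorname{Hom}_G(V,W)=\operatorname{Hom}_{KZ}(V,W)=\operatorname{Hom}_{IZ}(V,W)$. Restriction of $\operatorname{Ext}^1(V,W)$ from $G$ to $IZ$, and hence to $KZ$, is injective.*

*Proof.* By Lemma 2.1.1(i), together with Proposition 2.3.1(iii) or Theorem 2.4.2, the pair $(V,W)$ is rigid. Since $G=G^+N$, this gives the equalities in part 1. In part 2, the representations $A$ and $A\otimes\eta$ have no common Jordan–Hölder factor, so the last term of (2) vanishes. This gives the equalities there.

Now let $0\to W\to Y\to V\to0$ be an extension for the larger group that splits over the smaller one. The smaller group contains $Z$, so $Y$ has central character $\zeta$. If the larger group is $G^+$, then $(V,Y)$ is rigid by Lemma 2.1.1(i). If it is $G$, then the equalities just proved apply to $(V,Y)$. In each case the section $V\to Y$ is linear for the larger group. ∎

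## 3. Banach space representations.

Let $\Pi$ be as in Theorem 1.1, and let $\Theta\subset\Pi$ be a $G$-stable lattice. For very generic $\Pi$, Paškūnas's theorem [Pas13, Theorem 1.1] says that one of the following holds, independently of $\Theta$. Here $\omega(x)=x|x| \bmod p$.

- (a) $\overline\Theta$ is an irreducible principal series. This is the case exactly when $\Pi$ is ordinary.
- (b) $\overline\Theta$ has two Jordan–Hölder factors, $\operatorname{Ind}_B^G(\delta_1\otimes\delta_2\omega^{-1})$ and $\operatorname{Ind}_B^G(\delta_2\otimes\delta_1\omega^{-1})$.
- (c) $\overline\Theta$ is irreducible and supersingular.

In case (b), the characters of the two weights are exchanged by the involution $\chi\mapsto\chi^s\alpha^{-1}$. A fixed point of this involution has $r=p-2$, so the two weights are distinct.

We also use Schneider–Teitelbaum duality [ST, §3]. It identifies the admissible Banach representations of a compact $p$-adic Lie group, contravariantly, with the finitely generated modules over a noetherian ring. Thus closed invariant subspaces satisfy the descending chain condition, subquotients remain admissible, and equivariant maps have closed image. By Nakayama's lemma we mean that a map of $\varpi$-adically complete and separated modules is surjective if it is so modulo $\varpi$.

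For a closed subspace $V\subset\Pi$, let $\overline V\subset\overline\Theta$ be the reduction of $V\cap\Theta$. Then $\Pi/V$ has a lattice with reduction $\overline\Theta/\overline V$. By Nakayama's lemma, $V$ is finite-dimensional if $\overline V$ is, and $V=\Pi$ if $\overline V=\overline\Theta$.

For a Banach subquotient $V$ of $\Pi|_I$, choose an $I$-stable lattice $\Lambda\subset V$ and put $\operatorname{JH}(V)=\operatorname{JH}(\overline\Lambda)$. The reduction of any other such lattice is a subquotient of some $\Lambda/\varpi^n\Lambda$, so this set does not depend on $\Lambda$. It can only shrink on passing to a closed invariant subspace or a quotient. Since $\overline\Theta$ has finite length in $\mathcal Q$, it is empty only if $V$ is finite-dimensional.

**Lemma 3.0.1.** *Let $V,W$ be Banach subquotients of $\Pi|_I$ with $\operatorname{JH}(V)\cap\operatorname{JH}(W)=\varnothing$. Then every $I$-linear map $V\to W$ has finite-dimensional image.*

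*Proof.* The image is closed in $W$, and by the open mapping theorem it is a Banach quotient of $V$. So its set $\operatorname{JH}$ is empty. ∎

### 3.1. Proof of Theorem 1.1: first steps and ordinary representations.

We first check that the three alternatives exclude each other. Since $\Pi$ is infinite-dimensional, alternative 1 excludes the other two. In alternative 2 we have $\Pi=\Pi_0\oplus\nu\Pi_0$. Given a nonzero finite-dimensional $K$-stable subspace of $\Pi$, project it to a summand and apply $\nu$ if necessary. This gives a nonzero finite-dimensional $I$-stable subspace of $\Pi_0$. Its $K$-span is again finite-dimensional, contradicting the irreducibility of $\Pi_0|_{KZ}$. So alternative 2 excludes alternative 3.

From now on, assume that alternatives 1 and 3 both fail. Choose a minimal nonzero closed $K$-stable subspace $V\subset\Pi$. It is irreducible under $K$, infinite-dimensional, and different from $\Pi$. So $\overline V$ is a proper infinite-dimensional $K$-stable subspace of $\overline\Theta$. By Proposition 2.3.1(i), this rules out case (a).

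In cases (b) and (c) there is an exact sequence of $G^+$-representations
$$0\to\tau_1\to\overline\Theta\to\tau_2\to0.$$
Here $\tau_1,\tau_2$ are principal series of distinct weights in case (b), and are $\pi_\sigma,\nu\pi_\sigma$ in case (c).

By Proposition 2.3.1(i), the space $\overline V\cap\tau_1$ is finite or equal to $\tau_1$, and the image of $\overline V$ in $\tau_2$ is finite or equal to $\tau_2$. As $\overline V$ is infinite and proper, exactly one of the two is finite. So for a suitable ordering $\{i,j\}=\{1,2\}$,
$$\operatorname{JH}(V)=\operatorname{JH}(\tau_i),\qquad\operatorname{JH}(\Pi/V)=\operatorname{JH}(\tau_j). \tag{6}$$
These two sets are disjoint by Proposition 2.3.1(ii). We now compare $V$ with the closed $I$-stable subspace $\nu V$, whose reduction is $\nu\overline V$.

### 3.2. Proof of Theorem 1.1: reducible reduction.

In case (b), $\tau_i$ is a representation of $G$, so $\operatorname{JH}(\nu V)=\operatorname{JH}(\tau_i)$. By (6) and Lemma 3.0.1, the map $\nu V\to\Pi/V$ has finite-dimensional image. Thus $V\cap\nu V$ has finite codimension in $\nu V$. Applying $\nu$ shows that it has finite codimension in $V$ too.

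Since $V\cap\nu V$ is $I$-stable, it has finitely many $K$-translates. Their intersection is a closed $K$-stable subspace of finite codimension in $V$, so it equals $V$. Hence $V\subset\nu V$, and applying $\nu$ gives $V=\nu V$. So $V$ is stable under $G=\langle K,\nu\rangle$. This contradicts the irreducibility of $\Pi$, and rules out case (b).

### 3.3. Proof of Theorem 1.1: supersingular reduction.

In case (c) we have $\overline\Theta=\tau_i\oplus\tau_j$ and $\nu\tau_i=\tau_j$. Hence $\operatorname{JH}(\nu V)=\operatorname{JH}(\tau_j)$ is disjoint from $\operatorname{JH}(V)$, and $V\cap\nu V$ is finite-dimensional. Its $K$-span is also finite-dimensional. Since alternative 3 fails, $V\cap\nu V=0$.

By (6), the map $\tau_i\to\overline\Theta/\overline V$ has finite image. So $\tau_i\subset\overline V$ by Proposition 2.3.1(i), and therefore $\overline V+\nu\overline V=\overline\Theta$. Nakayama's lemma now gives
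$$\Theta=(V\cap\Theta)\oplus(\nu V\cap\Theta),\qquad\Pi=V\oplus\nu V. \tag{7}$$

The projector onto $V$ is continuous and $I$-linear. The pair $(\Pi,\Pi)$ is rigid by Proposition 2.3.1(iii) and Lemma 2.1.1(ii), so this projector is $G^+$-linear. Thus $V$ is $G^+$-stable and $\Pi\cong\operatorname{Ind}_{G^+}^GV$. The map equal to $1$ on $V$ and to $-1$ on $\nu V$ is an isomorphism $\Pi\cong\Pi\otimes\eta$. So alternative 2 holds with $\Pi_0=V$, and Theorem 1.1 is proved. ∎

*Proof of Corollary 1.2.* In the situation just considered, (7) shows that $\nu\overline V=\tau_j$. By Proposition 2.3.1(i) and Nakayama's lemma, $\nu V$ is then also irreducible under $K$. So $\Pi|_K$ has length at most two unless alternative 3 holds.

A nonzero finite-dimensional continuous representation of $K$ is locally analytic. It therefore contains an $\mathfrak{sl}_2$-submodule $\operatorname{Sym}^mE^2$, on which an open subgroup of $\mathrm{SL}_2(\mathbf Z_p)$ acts algebraically. As $p$ is odd, there is a unitary character $\psi$ of $\mathbf Q_p^\times$ with $\psi(z)^2\zeta(z)=z^m$ on $1+p\mathbf Z_p$. The vectors of this submodule are locally algebraic in $\Pi\otimes(\psi\circ\det)$. ∎

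### 3.4. Proof of Theorem 1.3.

Each $\Pi_i$ falls under case (b) or case (c). We claim that there are $G$-stable lattices $\Theta_i\subset\Pi_i$ such that $(\overline\Theta_1,\overline\Theta_2)$ is rigid.

If both are in case (c), this is Proposition 2.3.1(iii).

If they are in different cases, then $\operatorname{Hom}_I(\overline\Theta_1,\overline\Theta_2)=0$ by Proposition 2.3.1(ii). Scaling as in Lemma 2.1.1 then gives $\operatorname{Hom}_I(\Pi_1,\Pi_2)=0$, which is part 3.

If both are in case (b), their pairs of weights are orbits of one involution, so they are disjoint or equal. If they are disjoint, then again $\operatorname{Hom}_I(\overline\Theta_1,\overline\Theta_2)=0$. If they are equal, Lemma A.1 provides lattices whose reductions are atomes with the same ordered pair of weights, and Theorem 2.4.2 applies.

This proves the claim, so $(\Pi_1,\Pi_2)$ is rigid by Lemma 2.1.1(ii). Part 2 follows because $G=G^+N$.

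For part 1, suppose that there is an $I$-linear isomorphism $\Pi_1\to\Pi_2$. By (2), there is a nonzero $G$-linear map from $\Pi_1$ to $\Pi_2$ or to $\Pi_2\otimes\eta$. It has closed image and both sides are irreducible, so it is an isomorphism. The remaining implications hold because $IZ\subset KZ\subset\ker\eta$. ∎

## Appendix A. A lattice with nonsplit reduction.

The proof of Theorem 1.3 needs only the existence statement in Ribet's lemma [Rib]. A more complete version for Banach spaces is given in [Dot, Appendix A].

**Lemma A.1.** *Let $\Pi$ be in case (b), and let $\pi_1,\pi_2$ be the two factors of its reduction, in either order. Then some $G$-stable lattice has as its reduction a nonsplit extension with subrepresentation $\pi_1$ and quotient $\pi_2$.*

*Proof.* Suppose not. Then every $G$-stable lattice surjects onto $\pi_1$. Starting from any such lattice $\Theta_0$, define $\Theta_{n+1}=\ker(\Theta_n\to\pi_1)$, so that $\Theta_{n+1}/\varpi\Theta_n\cong\pi_2$.

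All Jordan–Hölder factors of $\Theta_0/\Theta_n$ are isomorphic to $\pi_1$, and all those of $\Theta_n/\varpi^n\Theta_0$ are isomorphic to $\pi_2$. Since $\pi_1\not\cong\pi_2$, it follows that
$$\Theta_n=\Theta_{n+1}+\varpi^n\Theta_0,\qquad\Theta_{n+1}\cap\varpi\Theta_0=\varpi\Theta_n.$$

Let $L=\bigcap_n\Theta_n$, and choose $x_1\in\Theta_1\setminus\varpi\Theta_0$. By the first equality we can choose inductively $x_{n+1}\in\Theta_{n+1}$ with $x_{n+1}\equiv x_n \bmod\varpi^n\Theta_0$. The limit of the $x_n$ is a nonzero element of $L$.

By the second equality, $L\cap\varpi\Theta_0=\varpi L$, and so $L[1/p]\cap\Theta_0=L\subset\Theta_1$. The nonzero $G$-stable subspace $L[1/p]$ therefore misses the nonempty open set $\Theta_0\setminus\Theta_1$. So it is not dense, contradicting the irreducibility of $\Pi$. ∎
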